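\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal W}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\lp}[1]{\ensuremath{(\mathrm{LP}_{#1})}}
\newcommand{\tr}{^\intercal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\title{Approximating Budgeted Santa Claus:\\ A Constant Factor with No Loss in Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\em budgeted Santa Claus} (BSC) problem, giving an item to a player has a cost, and
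the goal is to maximize the smallest value received by a player while keeping the total
cost within a budget. We give the {\em first} constant-factor approximation algorithm for
BSC. It never exceeds the budget and runs in expected polynomial time. The best previous
ratio was $O(\log n)$, for additive valuations~\cite{RRW25}. Our ratio is $71$ for additive
valuations, and $111$ for monotone {\em submodular} valuations in the restricted-assignment
setting.

We handle costs through the Lagrangian technique of Linhares and Swamy~\cite{LS16}, which
perturbs the costs so that they are constant on a face of the underlying polytope. We show
that, within such a face, one can round the configuration LP so that the chosen bundles
overlap little, in a suitable weighted sense, {\em and} pay back the error caused by the
perturbation. As a consequence, a solution of the configuration LP can be turned into a
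lottery with exactly the same marginals, every outcome of which gives every player a
constant fraction of the LP's target value.
\end{abstract}

\section{Introduction}
Max-min fair allocation, also known as the {\em Santa Claus} problem, asks for a
distribution of indivisible items that makes the least happy player as happy as possible.
Its most-studied version is {\em restricted assignment}, in which each item has a fixed
value but is useful only to some of the players. Following the work of Bansal and
Sviridenko~\cite{BS06}, constant-factor approximations for this version were obtained along
two routes: the Lov\'asz local lemma~\cite{Feige08,HSS11}, and local
search~\cite{AFS12,AKS17,CM19,DRZ20}.

Much less is known once assignments have {\em costs}. For the min-max counterpart, makespan
minimization, a classical theorem of Shmoys and Tardos~\cite{ST93} gives a $2$-approximation
that respects a budget exactly. Rohwedder, Rouhani, and Wennmann~\cite{RRW25} introduced the
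corresponding max-min problem and gave an $O(\log n)$-approximation. They point out that
both routes to a constant run into difficulty. The first begins with a preprocessing step
that does not preserve cost even in expectation, and the second has no evident way of
accounting for costs.

We consider the following form of the {\em budgeted Santa Claus} (BSC) problem. We are given
a set $P$ of players, a set $R$ of $n$ items, rational costs $c_{pr}\geq 0$, and a budget
$B\geq 0$. Each player $p$ has a monotone submodular valuation $f_p:2^R\to\Z_+$ with
$f_p(\emptyset)=0$, given by a value oracle. An {\em allocation} is a collection
$(S_p)_{p\in P}$ of disjoint item sets. Its {\em value} is $\min_p f_p(S_p)$, and its
{\em cost} is $\sum_p\sum_{r\in S_p}c_{pr}$. We seek an allocation of maximum value among
those of cost at most $B$. An instance is {\em $\kappa$-restricted} if, for every item $r$,
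the nonzero numbers among $\{f_p(\{r\})\}_{p\in P}$ are within a factor $\kappa$ of each
other. The problem of~\cite{RRW25}, where all players have the same additive valuation, is
$1$-restricted. So is submodular restricted assignment~\cite{BGR21}, where
$f_p(S)=f(S\cap\Gamma_p)$ for a common function $f$.

\paragraph{Our contributions.}
We obtain the {\em first $O(1)$-approximation for BSC}, with {\em no violation of the
budget}. On $1$-restricted instances the ratio is $71$ for additive valuations and $111$ for
submodular valuations, and on $\kappa$-restricted instances it is $O(\kappa)$
(Theorem~\ref{mainthm}). Randomness affects only the running time. For submodular
valuations, we know of no earlier result that handles a budget.

The guarantee is relative to the configuration LP and holds for every cost vector. In
Section~\ref{extensions} we deduce that this LP admits {\em marginal-preserving} rounding
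with a constant-factor guarantee in every outcome (Theorem~\ref{margthm}).

\medskip
The key idea comes from Linhares and Swamy~\cite{LS16}. One inflates the packing constraints
of an LP, and adds the optimal multipliers of these constraints to the costs. The perturbed
cost is then constant on the minimal face containing the LP optimum, so a rounding algorithm
that stays on this face may ignore it. Blauth and Zenklusen~\cite{BZ26} recently showed that
the true cost is preserved exactly if the rounding also retains a constant fraction of a
given nonnegative {\em prize}. Our cost analysis follows this scheme.

The reductions in~\cite{LS16,BZ26} are stated for rounding algorithms that approximately
satisfy each packing constraint. For the configuration LP no such algorithm exists, since
some item may have to lie in many of the chosen bundles (see Section~\ref{overview}). We
work instead with a {\em quadratic} condition on the overlaps of the chosen bundles, which we
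call {\em sparsity}. We show that sparsity can be achieved within any face that arises, that
it is compatible with collecting a prize, and that the union of two sparse families yields a
good allocation.

\paragraph{Related work.}
Without costs, additive restricted assignment is NP-hard to approximate within a factor
better than $2$~\cite{BD05,BS06}. It admits a $(4+\epsilon)$-approximation~\cite{CM19}, and
its configuration LP has integrality gap at most $3.4$~\cite{BH26}. Our constants are much
larger, and we have not optimized them. For submodular restricted assignment without costs,
Bamas, Garg, and Rohwedder~\cite{BGR21} give an $O(\log\log n)$-approximation. For unrelated
valuations without costs, $n^\epsilon$-approximations are known~\cite{CCK09,BMR25}. We do
not address budgets in that generality.

Swamy, Traub, Vargas Koch, and Zenklusen~\cite{STVZ26} extend the technique of~\cite{LS16}
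to unsplittable flows, and Blauth and Zenklusen~\cite{BZ26} extend it to laminar thin trees.
Besides the prize condition, two further devices that we use appear in~\cite{BZ26}:
collecting the prize by pipage rounding~\cite{AS04}, and completing the resulting partial
solution from a separately computed one.

Our cost-oblivious rounding combines the clustering of~\cite{BS06} with the partial
resampling of Harris and Srinivasan~\cite{HS19}, analyzed through the witness trees of Moser
and Tardos~\cite{MT10}. Sparsity is a weighted relative of a condition discussed
in~\cite{BGR21}, which asks each chosen bundle to have small total intersection with the
smaller ones.

\section{An LP-relaxation for BSC and preliminaries}\label{relax}
Fix a $\kappa$-restricted instance and an integer target $T\geq 1$. Let $\gamma=70/71$ if
the valuations are additive, and let $\gamma=0.632<1-1/e$ otherwise. Define
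\[
\tau:=\gamma T,\qquad \theta:=\frac{\tau}{35(1+\kappa)}.
\]
We aim for an allocation of value at least $\theta$. An item $r$ is {\em big} if, for every
player $p$, either $f_p(\{r\})=0$ or $f_p(\{r\})\geq\theta$. Otherwise $r$ is {\em small},
and then $f_p(\{r\})<\kappa\theta$ for all $p$. Let $R_s$ be the set of small items. A
{\em configuration} is a pair $C=(p,S)$ with $S\subseteq R_s$ and $f_p(S)\geq\tau$. We treat
$C$ as the set $S$ when convenient, and let $c_C:=\sum_{r\in S}c_{pr}$.

Given a list $\C$ of configurations, we form a bipartite graph $G$ with the players on one
side, and the big items and configurations on the other. Player $p$ is joined to each big
item $j$ with $f_p(\{j\})>0$ by an edge of cost $c_{pj}$, and to each $C=(p,S)\in\C$ by an
edge of cost $c_C$. To account for unused big items, we add a {\em dummy player} for each
big item $j$. It is joined, at zero cost, to $j$ and to a {\em null configuration} of its
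own, which contains no items. From now on $\C$ includes the null configurations, and the
players of $G$ include the dummies. Each configuration has exactly one incident edge, with
which we identify it.

Let $E$ be the edge set of $G$, and let $\delta(u)$ be the set of edges at node $u$. For a
vector $z$ and a set $F$ of its indices, we write $z(F)=\sum_{e\in F}z_e$. Define
\[
\Q:=\bigl\{z\in\R_+^E:\ z(\delta(u))=1\ \text{ for every player and every big item } u\bigr\}.
\]
The integral points of $\Q$ are the matchings that cover all players and big items. We call
these {\em selections}, and write $\C(M)$ for the set of configurations used by a selection
$M$. The {\em load} of $r\in R_s$ under $z$ is $\ell_r(z):=\sum_{C\ni r}z_C$. For
$\lambda\geq 1$, consider
\begin{equation}
\min\quad c\tr z\qquad\text{s.t.}\qquad z\in\Q,\qquad
\ell_r(z)\leq\lambda\quad\forall r\in R_s, \tag{$\mathrm{LP}_\lambda$}
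\end{equation}
and let $\OPT(\lambda)$ be its optimal value. Thus \lp{1} is the configuration LP with
costs, restricted to $\C$. The next lemma is a routine application of approximate
separation, as in~\cite{BS06,BGR21}, and is proved in the Appendix.

\begin{lemma}\label{lplem}
In polynomial time, we can either certify that no allocation has value at least $T$ and cost
at most $B$, or compute a list $\C$ for which \lp{1} is feasible and $\OPT(1)\leq B$.
\end{lemma}

\paragraph{Preliminaries.}
As in~\cite{BGR21}, we replace the valuation within each configuration by an additive one.
For a non-null $C=(p,\{r_1,\dots,r_k\})$, let $S_i=\{r_1,\dots,r_i\}$ and
\[
w_C(r_i):=\frac{\min\{f_p(S_i),\tau\}-\min\{f_p(S_{i-1}),\tau\}}{\tau}.
\]
These weights are nonnegative and sum to $1$. Since $\tau w_C(r_i)\leq f_p(S_i)-f_p(S_{i-1})$,
submodularity gives
\begin{equation}\label{weights}
f_p(S)\geq\tau\, w_C(S)\quad\forall S\subseteq C,
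\qquad\text{and so}\qquad \tau\, w_C(r)\leq\kappa\theta\quad\forall r\in C.
\end{equation}

We use the ellipsoid method in the following form~\cite{GLS88}. Consider a family of linear
inequalities of polynomial encoding length, and a procedure that either accepts a query
point or returns an inequality of the family that the point violates. Then, with
polynomially many queries, we can find either an accepted point or an infeasible subfamily
of polynomial size.

\section{An LP-rounding approximation algorithm}

\subsection{An overview}\label{overview}
Rounding involves two decisions. We first choose a selection $M$, which gives each player a
big item or a configuration. The chosen configurations overlap, so we must then divide the
small items among them. The second step only shrinks bundles, so the final cost is at most
$c(M)$.

Let $z^*$ be an optimal solution to \lp{\lambda} for some $\lambda>1$, and let $y^*\geq 0$
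be optimal multipliers for the load constraints. Raise the cost of each configuration $C$ by
$\pi_C:=y^*(C)$. The only inequalities defining $\Q$ are nonnegativity constraints, so a
selection lies on the minimal face of $\Q$ containing $z^*$ exactly when it is contained in
$\supp(z^*)$. All such selections $M$ have the same perturbed cost, and this yields
\[
c(M)\leq\OPT(1)+y^*(R_s)-\pi(M).
\]
In~\cite{LS16}, the term $\pi(M)$ is either dropped, which loses a factor
$\frac{\lambda}{\lambda-1}$ in cost, or bounded from below by requiring every tight
constraint to remain well loaded after rounding.

Here we cannot control the load of individual items in either direction. Take $k\geq 2$
players, each with $k$ configurations of LP-value $1/k$. For each of the $k^k$ selections,
create an item that lies in exactly the configurations of that selection. All loads equal
$1$, yet every selection uses some item $k$ times and misses another entirely.

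Fortunately, averaged guarantees suffice on both sides. For the cost, complementary
slackness gives $\pi\tr z^*=\lambda y^*(R_s)$. So, as in~\cite{BZ26}, we only need $M$ to
collect a $1/\lambda$ fraction of the prize $\pi\tr z^*$. For the value, we let each small
item rank the configurations by how much it is worth to them. A configuration can be served
if its average rank, over its own items, is $O(1)$; this is what sparsity means. The purpose
of the ranking is that it bounds both the harm that a configuration suffers from the others
{\em and} the harm that it does to them, whatever their sizes.

We meet the two requirements separately. Resampling produces a sparse selection on the face,
with no regard for the prize. Pipage rounding produces a sparse {\em part} of a selection
that collects enough of the prize. We merge the two along alternating paths, and split every
small item between the two families. Unlike in~\cite{LS16}, the multipliers $y^*$ are thus
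used by the algorithm itself.

\subsection{Algorithm details and analysis}
For each small item $r$, order the configurations containing $r$ by nonincreasing $w_C(r)$,
breaking ties in a fixed way. Write $C'\prec_r C$ if $C'$ comes strictly before $C$. The
{\em damage} done to $C$ by $C'$ is
\[
D(C,C'):=\sum_{r\in C\cap C':\ C'\prec_r C}w_C(r).
\]
Note that $D(C,C)=0$. A set $\A\subseteq\C$ is {\em $\alpha$-sparse} if
$\sum_{C'\in\A}D(C,C')\leq\alpha$ for all $C\in\A$. For $C\neq C'$, each $r\in C\cap C'$
contributes $\min\{w_C(r),w_{C'}(r)\}\leq w_C(r)$ to $D(C,C')+D(C',C)$. Hence, if
$\xi\in\R_+^\C$ has all loads at most $\rho$, then
\begin{equation}\label{damage}
\sum_{C'\in\C}\xi_{C'}\bigl(D(C,C')+D(C',C)\bigr)\leq\sum_{r\in C}w_C(r)\,\ell_r(\xi)\leq\rho
\qquad\forall C\in\C.
\end{equation}

We fix $\lambda=3/2$. Call $z$ {\em admissible} if it is feasible for \lp{3/2} and
$\supp(z)$ is a forest. Every extreme point of \lp{3/2} is admissible. Indeed, a cycle of
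$G$ contains no configuration, so we could shift $\pm\epsilon$ alternately along a cycle in
the support, in either direction, without changing any load. The following two lemmas are
proved in Section~\ref{face}.

\begin{lemma}\label{oblivious}
Given an admissible $z$, we can compute in expected polynomial time a selection
$M_0\subseteq\supp(z)$ such that $\C(M_0)$ is $12$-sparse.
\end{lemma}

\begin{lemma}\label{prize}
Given an admissible $z$ and $\pi\in\R_+^\C$, we can compute in polynomial time a selection
$M_1\subseteq\supp(z)$ and a $\frac92$-sparse set $\I\subseteq\C(M_1)$ such that
$\pi(\I)\geq\frac23\sum_C\pi_Cz_C$.
\end{lemma}

Given a list $\C$ for which \lp{1} is feasible, the algorithm proceeds as follows.
\begin{enumerate}
\item Compute an optimal extreme point $z^*$ of \lp{3/2}, and optimal dual values
$y^*\in\R_+^{R_s}$ for the load constraints. Set $\pi_C:=y^*(C)$ for $C\in\C$, and
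$\pi_e:=0$ for all other edges.
\item Obtain $M_0$ from Lemma~\ref{oblivious} applied to $z^*$. Obtain $(M_1,\I)$ from
Lemma~\ref{prize} applied to $(z^*,\pi)$.
\item Merge these into a selection $M\subseteq M_0\cup M_1$ with
$\I\subseteq\C(M)\subseteq\I\cup\C(M_0)$ (Lemma~\ref{merge}).
\item Give each non-dummy player the big item matched to it by $M$, or else the subset of
its configuration provided by Lemma~\ref{share}.
\end{enumerate}

\paragraph{Analysis.}
We establish the following two statements.

\begin{theorem}\label{roundthm}
The algorithm runs in expected polynomial time and returns an allocation of value at least
$\theta$ and cost at most $\OPT(1)$.
\end{theorem}

\begin{theorem}\label{mainthm}
Given a $\kappa$-restricted instance of BSC with optimal value $T^*$, we can compute in
expected polynomial time an allocation of cost at most $B$ and value at least
$\gamma T^*/\bigl(35(1+\kappa)\bigr)$. For $\kappa=1$, this is a $71$-approximation for
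additive valuations and a $111$-approximation for submodular valuations.
\end{theorem}

We first justify step 3 (Lemma~\ref{merge}). We then show that the perturbed cost is
constant on the face (Lemma~\ref{equalize}) and use this to bound $c(M)$
(Lemma~\ref{cbound}). Lastly, we divide the small items (Lemma~\ref{share}).

\begin{lemma}\label{merge}
A selection $M$ as required in step 3 exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
In the symmetric difference $M_0\triangle M_1$, players and big items have degree $0$ or
$2$, and configurations have degree at most $1$. As $\supp(z^*)$ is a forest,
$M_0\triangle M_1$ consists of disjoint alternating paths whose ends are configurations.
Each path has even length, so one end lies in $\C(M_1)\setminus\C(M_0)$ and the other in
$\C(M_0)\setminus\C(M_1)$. Obtain $M$ from $M_0$ by switching to the edges of $M_1$ on
exactly those paths that have an end in $\I$. Then $M$ is a selection, and the
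configurations that it gains are those of $\I\setminus\C(M_0)$. The configurations that it
loses are not in $\C(M_1)$, and hence not in $\I$.
\end{proof}

\begin{lemma}\label{equalize}
The point $z^*$ minimizes $(c+\pi)\tr z$ over $\Q$, and $\pi\tr z^*=\frac32y^*(R_s)$. Every
selection $M'\subseteq\supp(z^*)$ satisfies $c(M')+\pi(M')=(c+\pi)\tr z^*$.
\end{lemma}

\begin{proof}
For every $z$ we have $\pi\tr z=\sum_{r}y^*_r\ell_r(z)$. By LP duality, $z^*$ minimizes the
Lagrangian $c\tr z+\sum_r y^*_r\bigl(\ell_r(z)-\frac32\bigr)$ over $\Q$, and
$\ell_r(z^*)=\frac32$ whenever $y^*_r>0$. This proves the first sentence.

Let $\chi$ be the incidence vector of $M'$. Since $M'\subseteq\supp(z^*)$, both
$z^*+\epsilon(\chi-z^*)$ and $z^*-\epsilon(\chi-z^*)$ lie in $\Q$ for small $\epsilon>0$.
The minimality of $z^*$ therefore forces $(c+\pi)\tr(\chi-z^*)=0$.
\end{proof}

\begin{lemma}\label{cbound}
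We have $c(M)\leq\OPT(1)$.
\end{lemma}

\begin{proof}
Let $x$ be an optimal solution to \lp{1}. Its loads are at most $1$, so
$\pi\tr x\leq y^*(R_s)$. Since $M\subseteq\supp(z^*)$ and $x\in\Q$, Lemma~\ref{equalize}
gives
\[
c(M)+\pi(M)=(c+\pi)\tr z^*\leq(c+\pi)\tr x\leq\OPT(1)+y^*(R_s).
\]
On the other hand, $\I\subseteq\C(M)$ and $\pi\geq 0$, so
$\pi(M)\geq\pi(\I)\geq\frac23\pi\tr z^*=y^*(R_s)$.
\end{proof}

\begin{lemma}\label{share}
In polynomial time, we can find disjoint sets $S_C\subseteq C$, one for each non-null
$C=(p,S)\in\C(M)$, such that $f_p(S_C)\geq\theta$.
\end{lemma}

\begin{proof}
We first divide the items fractionally. Let $\A$ be $\alpha$-sparse, where $d:=2\alpha$ is a
positive integer. For $C\in\A$ and $r\in C$, let $t_C(r):=|\{C'\in\A:C'\prec_r C\}|$, and
give $C$ the share
\[
\sigma^\A_C(r):=\frac{2\max\{d-t_C(r),\,0\}}{d(d+1)}
\]
of item $r$. All other shares are zero. For a fixed $r$ the numbers $t_C(r)$ are distinct,
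so the shares of $r$ add up to at most $\frac{2(1+\dots+d)}{d(d+1)}=1$. For a non-null
$C\in\A$, we have $\sum_r w_C(r)=1$ and $\sum_r w_C(r)t_C(r)=\sum_{C'\in\A}D(C,C')\leq d/2$.
Therefore
\[
\sum_{r\in C}w_C(r)\,\sigma^\A_C(r)\geq\frac{2(d-d/2)}{d(d+1)}=\frac1{d+1}.
\]
This bound is $\frac1{25}$ for $\A=\C(M_0)$, and $\frac1{10}$ for $\A=\I$. Let
$\sigma:=\frac{25}{35}\sigma^{\C(M_0)}+\frac{10}{35}\sigma^{\I}$. The shares of each item
under $\sigma$ add up to at most $1$. Since $\C(M)\subseteq\C(M_0)\cup\I$, every non-null
$C\in\C(M)$ has $\sum_r w_C(r)\sigma_C(r)\geq\frac1{35}$.

We round $\sigma$ as in~\cite{ST93,BD05}. For each such $C$, list its items by
nonincreasing $w_C$, and pour their shares in this order into consecutive slots of capacity
$1$. All slots of $C$ except possibly the last are full. This defines a fractional matching
between items and full slots that saturates every full slot. So its support contains an
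integral matching that covers all full slots. Let $S_C$ be the set of items matched to the
slots of $C$.

The item matched to the $i$-th slot weighs at least as much as any item in the $(i+1)$-th
slot. Hence $w_C(S_C)$ is at least the fractional weight in all slots but the first, which
is at least $\frac1{35}-\max_r w_C(r)$. By \eqref{weights}, we get
$f_p(S_C)\geq\frac{\tau}{35}-\kappa\theta=\theta$.
\end{proof}

\begin{proofof}{Theorem~\ref{roundthm}}
The sets handed out in step 4 are disjoint. A non-dummy player matched to a big item
receives value at least $\theta$ by the definition of $G$, and Lemma~\ref{share} covers the
other non-dummy players. As costs are nonnegative, the allocation costs at most $c(M)$,
which is at most $\OPT(1)$ by Lemma~\ref{cbound}. The running time follows from
Lemmas~\ref{oblivious}, \ref{prize}, \ref{merge}, and~\ref{share}.
\end{proofof}

\begin{proofof}{Theorem~\ref{mainthm}}
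For any integer $T\geq 1$, Lemma~\ref{lplem} and Theorem~\ref{roundthm} either certify that
$T^*<T$, or produce an allocation of cost at most $B$ and value at least
$\gamma T/(35(1+\kappa))$. For $T=0$ the empty allocation succeeds, and we know that
$T^*<1+\max_p f_p(R)$. Binary search thus finds a $T$ for which we succeed and for which
$T^*<T+1$ is certified. As $T^*$ is an integer, $T\geq T^*$. Finally, $70/\gamma$ equals
$71$ in the additive case and is less than $111$ in the submodular case.
\end{proofof}

\section{Rounding within a face}\label{face}
It remains to prove Lemmas~\ref{oblivious} and~\ref{prize}. Neither proof involves the
costs $c$.

\subsection{Obtaining a sparse selection via partial resampling}
We begin by checking that the clustering of~\cite{BS06} can be carried out inside
$\supp(z)$, with every big item remaining covered.

\begin{lemma}\label{cluster}
Given an admissible $z$, we can compute in polynomial time disjoint sets
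$K_1,\dots,K_m\subseteq\C\cap\supp(z)$ such that: (i) $z(K_i)\geq\frac12$ for all $i$; and
(ii) for any choice of $C_i\in K_i$ for $i=1,\dots,m$, we can find a selection
$M_0\subseteq\supp(z)$ with $\C(M_0)=\{C_1,\dots,C_m\}$.
\end{lemma}

\begin{proof}
Consider the forest on the players and big items formed by the edges of $\supp(z)$ between
them. Every component contains a player; root it at one. If an item has no child, then its
parent edge has $z$-value $1$ and forms a whole component. We put such edges in $M_0$ and
set these components aside.

For each remaining item, keep a child edge of largest $z$-value and delete its other child
edges. Each deleted edge has $z$-value at most $\frac12$. Let $H_1,\dots,H_m$ be the
resulting trees, including isolated players. Let $K_i$ be the set of configurations in
$\supp(z)$ that belong to players of $H_i$.

Every item of $H_i$ has degree exactly $2$ in $H_i$. So if $H_i$ has $k$ items, then it has
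$2k$ edges and $k+1$ players. At most one edge of $\supp(z)$ joins a player of $H_i$ to a
big item outside $H_i$, namely the deleted parent edge of its topmost player. The edges from
players of $H_i$ to big items therefore have total $z$-value at most $k+\frac12$, and so
$z(K_i)\geq(k+1)-(k+\frac12)=\frac12$.

For (ii), match $C_i$ to its player, re-root $H_i$ at this player, and match every item of
$H_i$ to its unique child. This covers all nodes of $H_i$.
\end{proof}

\begin{proofof}{Lemma~\ref{oblivious}}
Call $K_1,\dots,K_m$ {\em clusters}. For $C\in K_i$ let $q_C:=z_C/z(K_i)\leq 2z_C$, and let
$q_C:=0$ for configurations outside the clusters. Then $q$ is a probability distribution on
each cluster, and all loads under $q$ are at most $3$.

We maintain one {\em current} configuration per cluster, initially drawn independently from
$q$. A current configuration $C$ is {\em overloaded} if
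$\Delta_C:=\sum_{C'\text{ current}}D(C,C')>12$. While an overloaded configuration exists, we
perform the following step. Take the first overloaded $C$ in some fixed order. Choose a
current $C'$, the {\em partner}, with probability $D(C,C')/\Delta_C$. Then redraw the
current configurations of the two clusters containing $C$ and $C'$.

On termination the current configurations form a $12$-sparse set, and Lemma~\ref{cluster}
yields $M_0$. We show that the expected number of steps is at most $m$.

Give the above step the {\em label} $(C,C')$. A label {\em involves} the two distinct
clusters containing $C$ and $C'$, and two labels {\em meet} if they involve a common
cluster. Define $\wt(C,C'):=q_Cq_{C'}D(C,C')/12$. By \eqref{damage}, the total weight of the
labels involving a cluster $K$ is at most
\begin{equation}\label{quarter}
\frac1{12}\sum_{C\in K}q_C\sum_{C'}q_{C'}\bigl(D(C,C')+D(C',C)\bigr)\leq\frac3{12}=\frac14.
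\end{equation}

{\em Witness trees.}
For a step $s$, build a labeled rooted tree as follows. Start with step $s$ as the root, and
scan steps $s-1,\dots,1$ in this order. If the label of the scanned step meets the label of
some node already in the tree, attach the step as a child of a deepest such node. This
construction has two properties.
\begin{itemize}
\item[(a)] If the labels of two nodes meet, then the node from the earlier step is strictly
deeper.
\item[(b)] If a node involves a cluster $K$, then all earlier steps involving $K$ are in the
tree.
\end{itemize}
Different steps give different labeled trees. This is clear if their labels differ.
Otherwise, by (b), the tree of the later step has more nodes involving the root's clusters.
So the expected number of steps is $\sum_\W\Pr[\W\text{ occurs}]$, summed over labeled trees
$\W$.

{\em The probability of a tree.}
Fix a tree $\W$ that can occur, and let $\wt(\W)$ be the product of the weights of its
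labels. We claim that $\Pr[\W\text{ occurs}]\leq\wt(\W)$.

Draw in advance, for each cluster $K$, independent samples $X(K,1),X(K,2),\dots$ from $q$,
to be used in this order. Suppose that $\W$ occurs and that its node $v$ involves $K$. By
(a) and (b), the current configuration of $K$ at step $v$ is $X(K,i+1)$, where $i$ is the
number of nodes deeper than $v$ that involve $K$. Thus $\W$ alone assigns to each node $v$,
with label $(C_v,C'_v)$, two positions $a_v,a'_v$ of the table $X$, and all these positions
are distinct. If $\W$ occurs, then for every node $v$:
\begin{itemize}
\item[(E1)] $X(a_v)=C_v$ and $X(a'_v)=C'_v$; and
\item[(E2)] some step takes the entry at position $a_v$ as its overloaded configuration, and
chooses $C'_v$ as the partner.
\end{itemize}
The probability that (E1) holds for all $v$ is $\prod_v q_{C_v}q_{C'_v}$. Condition on any
table for which it does, so that only the choices of partners remain random.

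An entry is discarded as soon as it is taken. So for each $v$ at most one step takes $a_v$
as its overloaded configuration, and these steps are different for different $v$. Given the
history before the step for $v$, the partner is $C'_v$ with probability at most
$p_v:=D(C_v,C'_v)/12$, and $p_v>0$ because $\W$ can occur. Let $Z_t$ be the product of
$\mathbf 1[\text{the partner is }C'_v]/p_v$ over the nodes $v$ whose step is among the first
$t$ steps. Then $(Z_t)$ is a nonnegative supermartingale with $Z_0=1$. Hence, for every $t$,
the probability that (E2) holds for all $v$ within $t$ steps is at most $\prod_v p_v$.
Letting $t\to\infty$ proves the claim.

{\em Summing over trees.}
In a tree that can occur, every child meets its parent and, by (a), no two siblings meet.
Call any labeled tree with these two properties {\em proper}. Let $F_h$ be the maximum, over
clusters $K$, of the total weight of the proper trees with at most $h$ levels whose root
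involves $K$. Thus $F_0=0$. Every child of the root involves one of the root's two clusters,
and no two children involve the same one. So \eqref{quarter} gives
$F_h\leq\frac14(1+F_{h-1})^2$, and by induction $F_h\leq 1$ for all $h$. The total weight of
all proper trees is therefore at most $m$.
\end{proofof}

\subsection{Collecting the prize via pipage rounding}

\begin{proofof}{Lemma~\ref{prize}}
For $x\in\Q$, define
\[
\Phi(x):=\sum_{C}\pi_Cx_C\Bigl(1-\frac29\sum_{C'}D(C,C')\,x_{C'}\Bigr).
\]
The loads under $z$ are at most $\frac32$, so \eqref{damage} gives
$\Phi(z)\geq\bigl(1-\frac29\cdot\frac32\bigr)\sum_C\pi_Cz_C=\frac23\sum_C\pi_Cz_C$.

Starting from $x=z$, we make $x$ integral without decreasing $\Phi$ or enlarging its
support. Suppose that $x$ has fractional edges. They form a forest. No player or big item is
a leaf of this forest, since the $x$-values at such a node sum to $1$. So the forest
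contains a path, necessarily of even length, between two distinct configurations $C$ and
$C'$.

Add $\epsilon$ and $-\epsilon$ alternately to the edges of this path. This preserves the
equations defining $\Q$. Among the configurations, it changes only $x_C$, by $\epsilon$, and
$x_{C'}$, by $-\epsilon$. Since $D$ vanishes on the diagonal, $\Phi$ becomes a polynomial in
$\epsilon$ of degree at most two, whose $\epsilon^2$-coefficient is
\[
\tfrac29\bigl(\pi_CD(C,C')+\pi_{C'}D(C',C)\bigr)\geq 0.
\]
By convexity, $\Phi$ does not decrease at one of the two endpoints of the interval of values
$\epsilon$ that keep $x$ in $[0,1]^E$. Moving there makes at least one more edge integral.
All coordinates remain multiples of $1/N$, where $N$ is a common denominator of $z$.

After at most $|E|$ moves we reach a selection $M_1\subseteq\supp(z)$. Let $\I$ be the set
of $C\in\C(M_1)$ with $\sum_{C'\in\C(M_1)}D(C,C')\leq\frac92$. Then $\I$ is
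$\frac92$-sparse. In the final value of $\Phi$, each $C\in\I$ contributes at most $\pi_C$,
and every other configuration contributes at most $0$. Hence $\pi(\I)\geq\Phi(z)$.
\end{proofof}

\section{Marginal-preserving rounding and arbitrary costs}\label{extensions}
Because Theorem~\ref{roundthm} loses nothing for {\em any} nonnegative cost vector, it
yields a convex decomposition by the standard argument of Carr and Vempala~\cite{CV02}. Let
$x$ be a feasible solution to \lp{1}. For a non-dummy player $p$, the {\em marginal}
$\bar x_{pr}$ is the $x$-value of the edge $pr$ if $r$ is big (or $0$ if there is no such
edge). If $r$ is small, it is the total $x$-value of the configurations of $p$ that contain
$r$.

\begin{theorem}\label{margthm}
Given a feasible solution $x$ to \lp{1}, we can sample in expected polynomial time an
allocation that always has value at least $\theta$, and that gives each item $r$ to each
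player $p$ with probability exactly $\bar x_{pr}$.
\end{theorem}

\begin{proof}
Call an allocation {\em good} if its value is at least $\theta$. Consider the following
system in the variables $c\in\R^{P\times R}$ and $t\in\R$:
\[
c\geq 0,\qquad c\tr\bar x\leq t-1,\qquad c(A)\geq t\quad\text{for every good allocation }A.
\]
If $(c,t)$ satisfies the first two constraints, then Theorem~\ref{roundthm} finds a good $A$
with $c(A)\leq c\tr\bar x<t$. So the ellipsoid method produces polynomially many good
allocations for which the system is already infeasible. By Farkas' lemma, some distribution
over these allocations has marginals $\bar x'\leq\bar x$, and we can find it by linear
programming.

Sample from this distribution. If an item $r$ is unassigned, give it to player $p$ with
probability $(\bar x_{pr}-\bar x'_{pr})/(1-\sum_{p'}\bar x'_{p'r})$. These probabilities sum
to at most $1$, because $\sum_p\bar x_{pr}\leq 1$. The marginals are now $\bar x$, and the
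allocation remains good by monotonicity.
\end{proof}

Theorem~\ref{mainthm} also extends to the variant in which every item must be assigned
(see also~\cite{RRW25}), even with costs of arbitrary sign. For each item $r$, subtract
$\min_p c_{pr}$ from all costs of $r$ and from the budget. If the budget ends up negative,
then the instance is infeasible. Otherwise, apply Theorem~\ref{mainthm}, and give each
leftover item to a player for whom it is now free. In particular, taking costs to be negated
profits, we can approximate the max-min objective while meeting a prescribed total profit
exactly.

\appendix
\section{Proof of Lemma~\ref{lplem}}
We use the fact that a monotone submodular function can be maximized in polynomial time,
subject to one knapsack constraint, within a factor $1-1/e$~\cite{Svi04}. For additive
functions, the factor is $1-\epsilon$ for any fixed $\epsilon>0$~\cite{IK75}. In both cases
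we have a $\gamma$-approximation.

Below, $p$ ranges over the non-dummy players, and $c_p(S):=\sum_{r\in S}c_{pr}$. Consider
the following system in the variables $u\in\R^P$, $y\in\R^R$, and $\mu\in\R$:
\begin{alignat}{2}
& y\geq 0,\quad \mu\geq 0,\quad u(P)\geq y(R)+\mu B+1, \label{d1}\\
& u_p\leq y_j+\mu c_{pj} && \text{for all $p$ and all big $j$ with } f_p(\{j\})>0, \label{d2}\\
& u_p\leq y(S)+\mu c_p(S) && \text{for all configurations }(p,S). \label{d3}
\end{alignat}
We run the ellipsoid method on this system. Given a query point, we first check \eqref{d1}
and \eqref{d2} directly. If they hold, then for each $p$ with $u_p>0$ we approximately
maximize $f_p(S)$ over the sets $S\subseteq R_s$ with $y(S)+\mu c_p(S)<u_p$. After clearing
denominators, this is a knapsack constraint with nonnegative integer weights. If some set
that we find has $f_p(S)\geq\gamma T=\tau$, then $(p,S)$ is a configuration, and we return
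its violated inequality \eqref{d3}. Otherwise we accept the point.

Suppose that a point is accepted. Then $u_p\leq y(S)+\mu c_p(S)$ for all $p$ and all
$S\subseteq R_s$ with $f_p(S)\geq T$. Let $(S_p)$ be any allocation of value at least $T$.
Either $S_p$ contains a big item $j$ with $f_p(\{j\})>0$, or, by submodularity,
$f_p(S_p\cap R_s)\geq T$. In both cases $u_p\leq y(S_p)+\mu c_p(S_p)$. Summing over $p$ and
comparing with \eqref{d1}, we see that the allocation costs more than $B$. This is the
required certificate.

If no point is accepted, we obtain a polynomial-size list $\C$ for which \eqref{d1},
\eqref{d2}, and the inequalities \eqref{d3} indexed by $\C$ have no solution. By Farkas'
lemma, there is a vector $x\geq 0$ on the edges of $G$ at the non-dummy players such that
$x(\delta(p))=1$ for all $p$, $\sum_p x_{pj}\leq 1$ for all big $j$, $\ell_r(x)\leq 1$ for
all small $r$, and $c\tr x\leq B$. For each big item $j$, put the value $1-\sum_p x_{pj}$ on
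the edge between $j$ and its dummy player, and the value $\sum_p x_{pj}$ on that player's
null configuration. The result is a feasible solution to \lp{1} of cost at most $B$. \qed

\end{document}
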